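\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\pf}{\noindent{\bf Proof.\hspace{2mm}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Unbounded Weak Solutions of the Three Dimensional Stokes System with Critical Potentials or No-Slip Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the three dimensional Stokes system
\[
\Delta u-V(x)u-\nabla p=0,\quad \dv u=0\qquad\big(A^{-1}|x|^{-2}\le V\le A|x|^{-2}\big)
\]
can be unbounded, with any rate $|x|^{-\gamma}$, $\gamma<1/2$. No faster rate is compatible with finite energy. We also find a bounded domain, smooth except at one point and with uniformly thick complement, in which a smooth force produces an unbounded Stokes flow under the no-slip condition. Unbounded solutions are obtained as well for the Lam\'e system of nearly incompressible elasticity and for the steady Navier-Stokes equations with small forces.

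Earlier, Z. Li and Q. S. Zhang \cite{LZ} proved H\"older continuity for scalar equations with the potential $A/|x|^2$. Z. Shen \cite{Sh} proved that Stokes flows are bounded in three dimensional Lipschitz domains, and G. Luo and V. Maz'ya \cite{LM} proved a Wiener test for the Lam\'e system in a restricted range of the elastic constants.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of the Stokes system with a nonnegative potential
\begin{equation}\label{SB}
\Delta u-V(x)u-\nabla p=0,\qquad \dv u=0
\end{equation}
in the unit ball $B\subset\R^3$, and of the Dirichlet problem
\begin{equation}\label{SD}
-\Delta u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega ,
\end{equation}
which corresponds to $V=\infty$ outside a bounded domain $\Omega\subset\R^3$. A divergence free field $u\in H^1(B)$ is a weak solution of \eqref{SB} if
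\begin{equation}
\int_B\big(\nabla u:\nabla\varphi+Vu\cdot\varphi\big)\,dx=0
\end{equation}
for all divergence free $\varphi\in C_0^\infty(B)$. The weak solution of \eqref{SD} is the divergence free $u\in H^1_0(\Omega)$ with $\int\nabla u:\nabla\varphi=\int f\cdot\varphi$ for all divergence free $\varphi\in H^1_0(\Omega)$. We extend it by zero.

For the scalar equation $\Delta u-Vu=0$, a nonnegative potential never destroys local boundedness, since $|u|$ is subharmonic. Continuity is a finer matter when $V$ is too singular for the De Giorgi-Nash-Moser theory. Li and Zhang \cite{LZ} showed that for $V=A/|x|^2$, $A>0$, solutions vanish at the origin and are H\"older continuous, even with measurable leading coefficients. Related heat kernel bounds are due to Milman and Semenov \cite{MS}.

The motivation in \cite{LZ} comes from the axially symmetric Navier-Stokes equations, where the operator $\Delta-1/r^2$ acts on the angular and radial velocities. But the radial equation also contains the pressure. So one would like to know how much of the scalar theory survives for \eqref{SB}, which is also the Brinkman model of flow in a porous medium.

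The corresponding question for \eqref{SD} belongs to the theory of elliptic systems in rough domains. Solutions are bounded in three dimensional Lipschitz domains, by Shen \cite{Sh} for the Stokes system and by Dahlberg and Kenig \cite{DK} for the Lam\'e system
\begin{equation}\label{La}
-\Delta u-\alpha\nabla\dv u=f\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
For conical points see \cite{KMR}. In arbitrary three dimensional domains, Luo and Maz'ya \cite{LM} proved that Wiener's condition implies regularity of a boundary point for \eqref{La}, when $\alpha$ lies in a certain bounded interval around $0$. Unbounded solutions are known for systems with measurable leading coefficients \cite{DG}, and for some equations with constant complex coefficients in dimension at least five \cite{MNP}. To our knowledge it was not known whether solutions of \eqref{SD}, or of \eqref{La} with large $\alpha$, are bounded in every three dimensional domain. See \cite{Ma} for open problems of this kind.

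We answer these questions in the negative. The first theorem deals with critical potentials and the second with the Dirichlet problem. We write $B_r=B(0,r)$.

\begin{theorem}\label{T1}
For every $\gamma\in(0,1/2)$ there exist $A>1$, a measurable function $V$ with $A^{-1}|x|^{-2}\le V(x)\le A|x|^{-2}$ in $B$, and a weak solution $u\in H^1(B)$ of \eqref{SB} such that
\begin{equation}\label{blow}
\frac1{|B_r|}\int_{B_r}|u|\,dx\ge r^{-\gamma},\qquad 0<r\le1 .
\end{equation}
\end{theorem}
\rightline{$\Box$}

\begin{theorem}\label{T2}
In each statement below, $\Omega\subset\R^3$ is a bounded domain, $0\in\partial\Omega$, $\partial\Omega\setminus\{0\}$ is smooth, and $f\in C_0^\infty(\Omega)$.

(I) For every $\gamma\in(0,1/2)$ there are $\Omega$ and $f$ such that the weak solution of \eqref{SD} satisfies \eqref{blow}. Moreover, for some $c>0$,
\begin{equation}\label{thick}
|B(x,r)\setminus\Omega|\ge c\,r^3\qquad\text{for all }x\in\partial\Omega,\ 0<r\le1 .
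\end{equation}

(II) There is $\alpha_0$ such that for every $\alpha\ge\alpha_0$ there are $\Omega$ satisfying \eqref{thick} and $f$ for which the solution of \eqref{La} is unbounded.

(III) There are $\Omega$ and $f$ such that, for almost every small real $\sigma$, the unique weak solution $u\in H_0^1(\Omega)$ of
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=\sigma f,\qquad\dv u=0
\end{equation}
is unbounded.
\end{theorem}
\rightline{$\Box$}

The range of $\gamma$ is optimal, because $H^1\subset L^6$ makes the left side of \eqref{blow} $o(r^{-1/2})$. Thus no estimate in $L^q$, $q>6$, holds for all these potentials or domains. Since the solution in Theorem \ref{T1} is stationary, the parabolic version of \eqref{SB} has unbounded solutions too. Under \eqref{thick} every boundary point satisfies Wiener's condition. Hence that condition is not sufficient for the Stokes system, nor for the Lam\'e system with large $\alpha$. We point out that our examples are not axially symmetric, and that they do not bear on interior regularity for the Navier-Stokes equations.

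The mechanism is that of a Pitot tube. A sphere of radius $b$ in a unit Stokes stream has stagnation pressure of order $1/b$. If $N$ such spheres are pierced and connected in parallel by pipes, they can feed one orifice of radius comparable to $N^{1/3}b$. The speed in the orifice is then of order $N^{1/3}$. The difficulty is that the pipes slow down the stream. We arrange them in a thin tree, for which the loss is only a small power of $N$. A smaller copy of the whole device is then placed in the jet, and so on. The treatment of obstacles as infinite potentials follows Dal Maso and Mosco \cite{DM}, and our cut-off functions are of the kind used for perforated domains, as in Allaire \cite{Al}.

In section 2 we prove a perturbation inequality for small obstacles. Section 3 constructs the tree, and section 4 the amplifying device. Theorems \ref{T1} and \ref{T2} are proved in sections 5 and 6. The Appendix collects the comparison principle, the local estimates and the cut-off lemmas.

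\section{A Perturbation Inequality}

Let $\HH$ be the space of divergence free fields $w\in L^6(\R^3)$ with $\nabla w\in L^2$. We write $\langle v,w\rangle=\int\nabla v:\nabla w$ and $\|w\|^2=\langle w,w\rangle$. A \emph{potential} is a measurable function $V:\R^3\to[0,\infty]$ with bounded support. Put
\[
E_V(v,w)=\langle v,w\rangle+\int Vv\cdot w,\qquad E_V(w)=E_V(w,w),
\]
with $\infty\cdot0=0$, and $\HH_V=\{w\in\HH:E_V(w)<\infty\}$. For $U\in\R^3$, let $u[V,U]$ be the minimizer of $E_V$ on $U+\HH$. It satisfies
\begin{equation}\label{EL}
E_V(u[V,U],\varphi)=0,\qquad\varphi\in\HH_V .
\end{equation}
For $V=\infty\cdot1_K$ we write $u[K,U]$ and $\HH_K$; this is the flow past the obstacle $K$. A \emph{Stokes flow} in an open set is a solution of \eqref{SB} there with $V=0$. Unless stated otherwise, $C$ and $c$ are absolute constants.

\begin{lemma}\label{ins}
Let $u=u[V,U]$. Let $D_i=B(y_i,\rho)$ be finitely many disjoint balls on which $V=0$, and suppose that for some $\Theta\ge1$,
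\begin{equation}\label{tr}
\sum_i\rho^{-2}\int_{D_i}|\varphi|^2\le\Theta\|\varphi\|^2,\qquad\varphi\in\HH .
\end{equation}
Let $r\le\rho/16$ and let $W_i$ be potentials supported in $\bar B(y_i,r)$. Put
\begin{gather*}
U_i=u(y_i),\qquad v_i=u[W_i,U_i],\qquad u'=u\Big[V+\sum_iW_i,\,U\Big],\\
\mathcal N=\sum_i\Big(\rho|U_i|^2+\int_{D_i}|\nabla u|^2\Big).
\end{gather*}
Then $\|u'-u\|^2\le C(r/\rho)\mathcal N$, and there is $\psi\in\HH$ such that
\begin{equation}\label{exp}
u'=v_i+(u-U_i)+\psi\ \text{ in each }B(y_i,\rho/4),\qquad\|\psi\|^2\le C\Theta(r/\rho)^2\mathcal N .
\end{equation}
For a single ball one can take $\Theta=C$.
\end{lemma}

\pf The first bound follows from Lemma \ref{comp}(a), with $w$ the sum of the cut-offs of $u$ given by Lemma \ref{cut}(a) on the balls $B(y_i,r)$. Let $g_i$ be the same cut-off of $u-U_i$. By Lemma \ref{loc}(a),
\[
\|g_i\|^2\le C(r/\rho)^3\int_{D_i}|\nabla u|^2 .
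\]
The field $w_i=v_i-U_i$ has $\|w_i\|^2\le Cr|U_i|^2$ and is a Stokes flow outside $\bar B(y_i,r)$, with pressure $p_i$. It has zero flux through spheres. Apply Lemma \ref{cut}(c), with a cut-off function $\chi$, to obtain a divergence free $\tilde w_i$ that is supported in $D_i$ and equals $w_i$ on $B(y_i,\rho/4)$. By Lemma \ref{loc}(c), the field
\[
f_i=-\Delta(w_i-\tilde w_i)+\nabla\big((1-\chi)p_i\big)
\]
is supported in $D_i$ and bounded by $C|U_i|r\rho^{-3}$.

Set $\tilde u=u+\sum_i(\tilde w_i-g_i)$ and $V'=V+\sum_iW_i$. Then $\tilde u=v_i$ on $B(y_i,r)$, and $\tilde u=u$ where $V\ne0$. For $\varphi\in\HH_{V'}$, \eqref{EL} for $u$ and for $v_i$ gives
\[
E_{V'}(\tilde u,\varphi)=-\sum_i\Big(\int f_i\cdot\varphi+\langle g_i,\varphi\rangle\Big).
\]
By \eqref{tr}, the right side is at most $C\Theta^{1/2}(r/\rho)\mathcal N^{1/2}\|\varphi\|$ in absolute value. Taking $\varphi=\tilde u-u'$ bounds $\|\tilde u-u'\|$. This proves \eqref{exp} with $\psi=u'-\tilde u-\sum_ig_i$. The last assertion is Sobolev's inequality.

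\rightline{$\Box$}

\section{A Tree of Thin Wires}

Let $m$ be a large integer. Choose unit vectors $\omega_1,\dots,\omega_m$ at angle at most $\pi/6$ from $e_3$, with mutual distances at least $10/m$. Put
\[
l_j=(2m)^{-j},\qquad X_0=\{0\},\qquad X_{j+1}=\{x+l_j\omega_k:\ x\in X_j,\ 1\le k\le m\}.
\]
The points $x+l_j\omega_k$ are the \emph{children} of $x$. They are at least $20l_{j+1}$ apart.

Let $\beta$ be small and $\theta$ much smaller, depending on $m$ and $\beta$. At each $x\in X_j$ we put the ball $\bar B(x,\beta l_j)$. We join $x$ to each child by a \emph{wire}, the closed $\theta l_j$-neighborhood of the segment between them. Let $T_j$ be the union of the balls of generations $0,\dots,j$ and of the wires between them. For $x\in X_j$ set
\[
D_x=B(x,4l_j),\qquad O_x=\{z\in D_x:\ |z-x|>\beta l_j,\ z_3>x_3\}.
\]
The following facts are immediate by induction on $j$.
\begin{itemize}
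\item The balls $D_x$, $x\in X_j$, are disjoint, and everything that descends from $x$ lies in $B(x,2l_j)$.
\item In $D_x$ the set $T_j$ consists of the ball at $x$ and the wire arriving from below. Thus $O_x\cap T_j=\emptyset$.
\item For each child $y$ of $x$ we have $D_y\subset B(y,l_j/4)$ and $B(y,l_j/2)\subset O_x$.
\end{itemize}
Two points of $X_j$ whose last common ancestor lies in $X_{j-k}$ are at least $16l_{j-k+1}$ apart. Hence $\sum_{x'\ne x}l_j/|x-x'|\le C\sum_{k\geq1}m^k(2m)^{1-k}\le Cm$, and Lemma \ref{hardy} gives
\begin{equation}\label{trj}
\sum_{x\in X_j}l_j^{-2}\int_{D_x}|\varphi|^2\le Cm\|\varphi\|^2,\qquad\varphi\in\HH .
\end{equation}

Let $u_j=u[T_j,e_1]$. For $x\in X_j$ let $\bar u_x$ be the mean of $u_j$ over $D_x$, and put
\[
S_j=\sum_{x\in X_j}l_j|\bar u_x|^2,\qquad G_j=\sum_{x\in X_j}\int_{D_x}|\nabla u_j|^2 .
\]
The next lemma says that the stream penetrates the tree, with a loss per generation that does not depend on $m$.

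\begin{lemma}\label{tree}
Let $\eta>0$ be a sufficiently small absolute constant and let $m$ be large. One can choose $\beta$, and then $\theta$, so that for all $j\ge0$,
\begin{equation}\label{SG}
S_j\ge\tfrac12\,4^{-j},\qquad G_j\le\eta^2S_j .
\end{equation}
\end{lemma}

\pf Since $\|u_0-e_1\|^2\le C\beta$, \eqref{SG} holds for $j=0$. Assume it for $j$. Let $x\in X_j$ and $g_x=\|\nabla u_j\|_{L^2(D_x)}$. By Lemma \ref{loc}(a) and Poincar\'e's inequality, for each child $y$ of $x$,
\begin{equation}\label{int}
l_j^{1/2}|u_j-\bar u_x|+l_j^{3/2}|\nabla u_j|\le Cg_x\qquad\text{in }B(y,l_j/4).
\end{equation}

We first estimate $z=u_{j+1}-u_j$. Let $w'$ be the sum of the cut-offs of $u_j$ on the new balls, given by Lemma \ref{cut}(a). Each $x$ has $m$ children, whose balls have radius $\beta l_j/2m$. So \eqref{int} yields $\|w'\|^2\le C\beta(S_j+G_j)$.

The field $v=u_j-w'$ vanishes on the balls at both ends of each new wire. By Lemma \ref{loc}(b) in $O_x$, near the wires leaving $x$ it satisfies
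\[
l_j^{1/2}|v|+l_j^{3/2}|\nabla v|\le C(m,\beta)g_x .
\]
Let $w''$ be the sum of the cut-offs of $v$ along these wires, given by Lemma \ref{cut}(b). For small $\theta$ they have disjoint supports, and $\|w''\|^2\le C(m,\beta)G_j/|\log\theta|$.

Now $w'+w''$ vanishes on $T_j$ and equals $u_j$ on $T_{j+1}$. Lemma \ref{comp}(a) gives
\[
\|z\|\le s\,S_j^{1/2},\qquad s^2=C\beta+\frac{C(m,\beta)}{|\log\theta|}.
\]
Since $ml_{j+1}=l_j/2$, it follows from \eqref{int} and \eqref{trj} that
\begin{align*}
S_{j+1}^{1/2}&\ge2^{-1/2}S_j^{1/2}-CG_j^{1/2}-Cm^{1/2}\|z\|\ge\big(2^{-1/2}-C\eta-Cm^{1/2}s\big)S_j^{1/2},\\
G_{j+1}^{1/2}&\le Cm^{-1}G_j^{1/2}+\|z\|\le\big(C\eta/m+s\big)S_j^{1/2}.
\end{align*}
If $s$ is small in terms of $m$ and $\eta$, the first factor is at least $1/2$ and the second is at most $\eta/2$. This completes the induction.

\rightline{$\Box$}

\section{An Amplification Inequality}

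We now show that an obstacle can accelerate a uniform stream almost as much as the energy permits.

\begin{proposition}\label{amp}
For every $\delta\in(0,1/2)$ there are arbitrarily small $\eps>0$ with the following property. There exist a compact set $F\subset B_1$, with smooth boundary and connected complement, and a point $x_*\in B_1$, such that
\begin{equation}\label{gain}
B(x_*,\eps)\cap F=\emptyset,\qquad |u[F,e_1](x_*)|>\eps^{-1/2+\delta}.
\end{equation}
The same inequality holds for $u[L1_F,e_1]$ when the number $L$ is large.
\end{proposition}

\pf Take $m$ large with $m^{2\delta/3}\ge8$, and take the tree of Lemma \ref{tree}. Let $\kappa$ be a small absolute constant, fixed in Step 4. We shall choose small numbers $\beta',\theta',\kappa'$ in this order, and finally a large integer $n$. Write $l=l_n$ and
\[
b=\beta'l,\qquad h=\kappa'l\le\kappa b .
\]
The constants $c_1,C_1$ may depend on the parameters chosen before they appear, but never on $n$.

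\medskip
\noindent\textbf{Step 1. Small spheres at the tips.}
Call $x\in X_n$ \emph{good} if $\bar u_x\neq0$ and $\int_{D_x}|\nabla u_n|^2\le2\eta^2l|\bar u_x|^2$. By \eqref{SG}, the good points contribute at least half of $S_n$.

Fix two unit vectors at angle $\pi/6$ from $e_3$ and at angle $\pi/3$ from each other. For each good $x$, one of them, say $\omega$, makes an angle at least $\pi/6$ with both $\pm\bar u_x$. Put $y=x+l\omega$ and $U_y=u_n(y)$, and let $Y$ be the set of these points $y$. As in \eqref{int}, $|U_y-\bar u_x|\le C\eta|\bar u_x|$. So for small $\eta$, $\omega$ makes an angle at least $\pi/8$ with $\pm U_y$, and
\begin{equation}\label{UY}
\sum_{x\text{ good}}\int_{D_x}|\nabla u_n|^2\le\sum_{y\in Y}l|U_y|^2,\qquad\sum_{y\in Y}l|U_y|^2\ge c\,4^{-n}.
\end{equation}

Add to $T_n$ the balls $\bar B(y,b)$, $y\in Y$, and call the resulting flow $u'$. Then join each $y$ to its $x$ by a wire of radius $\theta'l$. Call the resulting obstacle $K^s\subset B_2$, and let $u^s=u[K^s,e_1]$. The exterior of $K^s$ is a connected Lipschitz domain.

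Let $v_y=u[\bar B(y,b),U_y]$ be the classical flow past a sphere. We apply Lemma \ref{ins} with $\rho=l/2$ and $r=b$; by \eqref{trj} we can take $\Theta=Cm$. Together with \eqref{UY} and Lemma \ref{loc}(a), it gives
\[
\sum_y\int_{B(y,2b)}|\nabla(u'-v_y)|^2\le Cm\beta'\sum_yb|U_y|^2,\qquad\|u'-u_n\|^2\le C\sum_yb|U_y|^2 .
\]
As in Lemma \ref{tree}, we use Lemma \ref{loc}(b) in $O_x\setminus\bar B(y,b)$, and then Lemmas \ref{cut}(b) and \ref{comp}(a), to get
\[
\|u^s-u'\|^2\le\frac{C_1}{|\log\theta'|}\sum_{x\text{ good}}\int_{D_x}|\nabla u'|^2\le\frac{C_1}{|\log\theta'|}\sum_yb|U_y|^2 .
\]
Choosing $\beta'$ and then $\theta'$ small, we arrive at
\begin{equation}\label{close}
\sum_y\int_{B(y,2b)}|\nabla(u^s-v_y)|^2\le\kappa^2\sum_yb|U_y|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2. Many tips with nearly the same large pressure.}
Let $\nu$ be the outer normal of $K^s$ and let $z_0=-\beta e_3$ be the lowest point of the root ball. Normalize the pressure $p^s$ of $u^s$ by $p^s(z_0)=0$, and put $t=\partial_\nu u^s-p^s\nu$. Since $\|u^s-e_1\|\le C$, Lemma \ref{loc}(b) gives
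\begin{equation}\label{root}
|t|\le C_1\qquad\text{on }\partial K^s\cap B(z_0,\beta/4).
\end{equation}

By Stokes' formula, the corresponding traction of $v_y$ on $\partial B(y,b)$ is the constant vector $3U_y/2b$. Apply Lemma \ref{loc}(b) to $u^s-v_y$ in the shell $b<|z-y|<2b$, with a cone of half angle $\pi/16$ around the wire removed. The poles $y\pm bU_y/|U_y|$ are at angle at least $\pi/8$ from the wire. Hence there is a constant $c_y$, the same for both poles, such that on the sphere within distance $h$ of these poles,
\[
\Big|t-\Big(c_y\pm\frac{3|U_y|}{2b}\Big)\nu\Big|\le\mathcal E_y:=C\kappa\frac{|U_y|}b+Cb^{-3/2}\|\nabla(u^s-v_y)\|_{L^2(B(y,2b))}.
\]
Choose the sign for which $P_y=c_y\pm3|U_y|/2b$ satisfies $|P_y|\ge3|U_y|/2b$. Let $z_y$ be the corresponding pole, and let $\Sigma_y=\partial B(y,b)\cap B(z_y,h)$. With $Z=\sum_yP_y^2$, \eqref{UY} and \eqref{close} give
\[
Z\ge c\,4^{-n}l^{-3},\qquad\sum_y\mathcal E_y^2\le C'\kappa^2Z,
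\]
where $C'$ is absolute.

Discard the $y$ with $\mathcal E_y^2>4C'\kappa^2P_y^2$, and those with $P_y^2<Z/(4m^n)$. Since $\#Y\le m^n$, the remaining points contribute at least half of $Z$. For them $Z/(4m^n)\le P_y^2\le Z$. So they fall into at most $C_1n$ classes, in each of which $P_y$ has one sign and varies by a factor at most $1+\kappa$. We conclude that there are a set $Y'\subset Y$ of $N$ points and a number $P$ such that
\begin{equation}\label{P}
|t-P\nu|\le C\kappa|P|\ \text{ on }\Sigma_y\ \ (y\in Y'),\qquad NP^2\ge c_1n^{-1}4^{-n}l^{-3}.
\end{equation}
In particular $|P|\to\infty$ as $n\to\infty$. Define the orifice by
\[
R=N^{1/3}h\le m^{-2n/3},\qquad\Sigma_0=\partial B_\beta\cap B(z_0,R),
\]
and put $Q(w)=\int_{\Sigma_0}w\cdot\nu$. By \eqref{P} and the choice of $m$, for large $n$,
\begin{equation}\label{power}
P^2R^3\ge c_1n^{-1}4^{-n}\ge8^{-n}\ge R^\delta .
\end{equation}

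\medskip
\noindent\textbf{Step 3. A test flow through the tree.}
We claim that, if $\kappa'$ is small, there is a divergence free $\phi\in C_0^\infty(\R^3)$ with
\begin{equation}\label{test}
\supp\phi\cap\partial K^s\subset\Sigma_0\cup\bigcup_{y\in Y'}\Sigma_y,\qquad Q(\phi)=1,\qquad\|\phi\|\le CR^{-3/2},
\end{equation}
where $C$ is absolute.

For $y\in Y'$ consider the following closed curve $\Gamma$, parametrized by arc length $s$. It enters $B(y,b)$ along the normal at $z_y$ and runs along the axes of the wires to the origin. It leaves along the normal at $z_0$. It then returns outside $K^s$ through the points $x+3l_je_1$, $j=0,\dots,n$, where $x\in X_j$ is the ancestor of $y$. To pass from $x+3l_je_1$ to the next point $x'+3l_{j+1}e_1$, it follows the upper half of the sphere $\partial B(x,3l_j)$ and then descends parallel to $x'-x$.

We call \emph{funnels} the two normal segments of $\Gamma$ centered at $z_y$ and $z_0$, of half lengths $b/4$ and $\beta/4$. The rest of $\Gamma$ splits into parts of generation $j=0,\dots,n$. The $j$-th part lies in $\bar B(x,3l_j)$, has length at most $Cl_j$, and stays at distance at least $c_1l_j$ from $\partial K^s$. Here $c_1$ does not depend on $\kappa'$.

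Let $d(s)=\dist(\Gamma(s),\partial K^s)$. Put $\varrho=\frac18\max(d,h)$ on the first funnel, $\varrho=\frac18\max(d,R)$ on the second, and $\varrho=d/8$ elsewhere. This is a Lipschitz function with $|\varrho'|\le1/8$. Fix $\Phi\in C_0^\infty(B_1)$ with integral one, and define
\[
\Phi_s(z)=\frac1{\varrho(s)^3}\Phi\Big(\frac{z-\Gamma(s)}{\varrho(s)}\Big),\qquad
\phi_y(z)=\oint\Big(\Gamma'+\frac{\varrho'}{\varrho}(z-\Gamma)\Big)\Phi_s(z)\,ds .
\]
The divergence of the integrand is $-\partial_s\Phi_s$. Hence $\dv\phi_y=0$, and $\phi_y$ carries unit flux in through $\Sigma_y$ and out through $\Sigma_0$. Its support meets $\partial K^s$ nowhere else. Let $\phi=N^{-1}\sum_{y\in Y'}\phi_y$.

The contribution of the first funnel to $\nabla\phi_y$ is bounded by $C(h+|z-z_y|)^{-3}$. For different $y$ these contributions have disjoint supports, so their total norm in $\phi$ is at most $CN^{-1/2}h^{-3/2}=CR^{-3/2}$. The second funnel is common to all $y$ and also contributes at most $CR^{-3/2}$.

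The $j$-th part contributes to $\nabla\phi_y$ a term supported in $D_x$ and bounded by $C_1l_j^{-3}$. Let $N_x\le m^{n-j}$ be the number of points of $Y'$ descending from $x$. These parts contribute to $\|\phi\|$ at most
\begin{align*}
C_1\sum_{j=0}^n\Big(l_j^{-3}\sum_{x\in X_j}\frac{N_x^2}{N^2}\Big)^{1/2}
&\le\frac{C_1}{N^{1/2}}\sum_{j=0}^n\big(l_j^{-3}m^{n-j}\big)^{1/2}\\
&\le\frac{2C_1}{(Nl^3)^{1/2}}=2C_1\kappa'^{\,3/2}R^{-3/2}.
\end{align*}
Since $C_1$ is independent of $\kappa'$, the claim follows.

\medskip
\noindent\textbf{Step 4. Hollowing out the tree.}
Let $K=K^s\setminus\supp\phi$ and $u=u[K,e_1]$. Then $\phi\in\HH_K$ and $u-u^s\in\HH_K$. The trace of any $w\in\HH_K$ on $\partial K^s$ is supported in the caps $\Sigma_0$ and $\Sigma_y$, $y\in Y'$, and its total flux is zero. Near these caps $u^s$ and $p^s$ are smooth up to the boundary. By \eqref{EL} and Green's formula outside $K^s$,
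\[
\langle u-u^s,w\rangle=-\langle u^s,w\rangle=\int_{\partial K^s}t\cdot w=-P\,Q(w)+\mathcal R(w),
\]
where, by \eqref{P} and \eqref{root},
\[
|\mathcal R(w)|\le C\kappa|P|\sum_{y\in Y'}\int_{\Sigma_y}|w|+C_1\int_{\Sigma_0}|w| .
\]
Since $w$ vanishes on the sphere around each cap, the trace and Poincar\'e inequalities give
\[
\int_{\Sigma_y}|w|\le Ch^{3/2}\|\nabla w\|_{L^2(B(z_y,2h))},\qquad\int_{\Sigma_0}|w|\le CR^{3/2}\|w\| .
\]
Recall that $Nh^3=R^3$ and $|P|\to\infty$. Thus for large $n$,
\[
|\mathcal R(w)|\le C\kappa|P|R^{3/2}\|w\| .
\]
Let $\zeta\in\HH_K$ be the Riesz representative of $Q$. By \eqref{test}, $\|\zeta\|\ge cR^{3/2}$. As $Q(u^s)=0$, we have $Q(u)=\langle u-u^s,\zeta\rangle=-P\|\zeta\|^2+\mathcal R(\zeta)$. We now fix $\kappa$ so small that the first term dominates. Then by \eqref{power},
\begin{equation}\label{flux}
|Q(u)|\ge c|P|R^3\ge cR^{(3+\delta)/2}.
\end{equation}

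\medskip
\noindent\textbf{Step 5. Conclusion.}
For almost every $s\in(R,2R)$, the flux of $u$ through $\partial B(z_0,s)\setminus K^s$ equals $Q(u)$. Hence
\[
\int_{B(z_0,2R)\setminus K^s}|u|\ge cR^{5/2+\delta/2}.
\]
The part of this region within distance $R^{1+\delta}$ of $K^s$ has volume at most $CR^{3+\delta}$. Since $\|u-e_1\|_{L^6}\le C$, it contributes at most $CR^{5/2+5\delta/6}$, which is negligible. So there is a point $x_*$ with
\[
\dist(x_*,K^s)>R^{1+\delta},\qquad|u(x_*)|\ge cR^{-(1-\delta)/2}.
\]
Dilate by the factor $1/2$ and put $\eps=R^{1+\delta}/2$. For large $n$ we obtain \eqref{gain} with $K$ in place of $F$.

Up to a null set $K$ is open, so we can exhaust it by smooth compact sets. By Lemmas \ref{comp}(b) and \ref{loc}(a), \eqref{gain} holds for one of them. The flow vanishes in the bounded components of the complement of this set, so we may fill them in. This gives $F$. The assertion on $L1_F$ follows from the same two lemmas.

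\rightline{$\Box$}

\section{Critical Potential Case}\label{crit}

In this section we prove Theorem \ref{T1}, by an iteration that will also be used for Theorem \ref{T2}. Let $W$ be a potential supported in $\bar B_1$ that vanishes in $B(x_*,\eps)$, where $x_*\in B_1$ and $\eps<1$. Assume
\[
M:=|u[W,e_1](x_*)|\ge4 .
\]
By Lemma \ref{loc}(a) and Sobolev's inequality, $M\le C\eps^{-1/2}$. With a small absolute constant $c_*$, put
\[
\tau=c_*M\eps^{1/2},\qquad q=\tau^4\eps,\qquad 0\le a\le\tau^6 .
\]
Thus $\tau\le Cc_*$ is small.

We construct potentials $V_k$ and balls $D_k=B(x_k,\rho_k)$ such that, with $u_k=u[V_k,e_1]$ and $U_k=u_k(x_k)\neq0$,
\begin{equation}\label{inv}
V_k=0\ \text{ in }D_k,\qquad\int_{D_k}|\nabla u_k|^2\le\rho_k|U_k|^2 .
\end{equation}
(The letters $u_k$ and $D_k$ are no longer those of section 3.) Start with $V_0=0$, $x_0=0$, $\rho_0=2$. Given stage $k$, choose a rotation $O_k$ taking $e_1$ to $U_k/|U_k|$, and set
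\begin{gather*}
r_k=\tau^3\rho_k,\qquad x_{k+1}=x_k+r_kO_kx_*,\qquad\rho_{k+1}=\tau\eps r_k=q\rho_k,\\
W_k(x)=r_k^{-2}W\Big(\frac{O_k^{-1}(x-x_k)}{r_k}\Big),\qquad V_{k+1}=V_k+W_k+a\rho_k^{-2}1_{D_k\setminus D_{k+1}} .
\end{gather*}

\begin{lemma}\label{nest}
If $c_*$ is small, then \eqref{inv} holds for all $k$, and $\frac12M|U_k|\le|U_{k+1}|\le2M|U_k|$. Let $V=\lim V_k$ and $u=u[V,e_1]$. For an absolute $c_0\in(0,1)$, the mean $\ell_k(u)$ of $u$ over $B(x_k,c_0\rho_k)$ satisfies
\begin{equation}\label{mean}
|\ell_k(u)|\ge\tfrac12|U_k|\ge\tfrac12(M/2)^k .
\end{equation}
\end{lemma}

\pf Assume \eqref{inv} for $k$. Let $u'=u[V_k+W_k,e_1]$ and $v=u[W_k,U_k]$. By scaling and rotation, $|v(x_{k+1})|=M|U_k|$.

Apply Lemma \ref{ins} to the single ball $D_k$. Its first bound and \eqref{inv} imply $\int_{D_k}|u'|^2\le C\rho_k^3|U_k|^2$. So Lemma \ref{comp}(a), with $w=0$, gives $\|u_{k+1}-u'\|^2\le C\tau^6\rho_k|U_k|^2$. Combining this with Lemma \ref{ins}, we find
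\begin{equation}\label{inc}
\|u_{k+1}-u_k\|^2\le C\tau^3\rho_k|U_k|^2 .
\end{equation}
We also find, using Lemma \ref{loc}(a) for $u_k-U_k$, that in $B(x_k,2r_k)$,
\[
u_{k+1}=v+g,\qquad\|\nabla g\|_{L^2(B(x_k,2r_k))}^2+\|g\|_{L^6(B(x_k,2r_k))}^2\le C\tau^3r_k|U_k|^2 .
\]
In $D_{k+1}$ the potential $V_{k+1}$ vanishes and $g$ is a Stokes flow. Therefore
\[
|g(x_{k+1})|\le C\big(\tau^3r_k/\rho_{k+1}\big)^{1/2}|U_k|=Cc_*M|U_k| ,
\]
which proves the bounds on $U_{k+1}$.

Next, $v$ is a Stokes flow in $B(x_{k+1},\eps r_k)$, and $\int|\nabla v|^2\le Cr_k|U_k|^2$. By Lemma \ref{loc}(a),
\[
\int_{D_{k+1}}|\nabla u_{k+1}|^2\le C\tau^3r_k|U_k|^2=Cc_*^2M^2\rho_{k+1}|U_k|^2\le\rho_{k+1}|U_{k+1}|^2 .
\]
This is \eqref{inv} for $k+1$.

Finally, $\rho_{k+1}|U_{k+1}|^2\le4qM^2\rho_k|U_k|^2\le\frac14\rho_k|U_k|^2$. By Lemma \ref{comp}(b), $u_k\to u$. Summing \eqref{inc}, we obtain $\|u-u_k\|^2\le Cc_*^3\rho_k|U_k|^2$. By \eqref{inv} and Lemma \ref{loc}(a), there is an absolute $c_0$ such that $|u_k-U_k|\le|U_k|/4$ in $B(x_k,c_0\rho_k)$. By Sobolev's inequality, the mean of $|u-u_k|$ over this ball is at most $|U_k|/4$ when $c_*$ is small. This proves \eqref{mean}.

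\rightline{$\Box$}

The nested balls $D_k$ shrink to a point $x_\infty$, with $|x_\infty-x_k|\le2r_k$. We move this point to the origin. Since $\rho_k=2q^k$, \eqref{mean} yields a constant $c>0$, depending on $q$ and $M$, with
\begin{equation}\label{rate}
\frac1{|B_r|}\int_{B_r}|u|\ge c\,r^{-\gamma_*}\quad(0<r\le1),\qquad\gamma_*=\frac{\log(M/2)}{\log(1/q)} .
\end{equation}
If $M\ge\eps^{-1/2+\delta}$, then $q=c_*^4M^4\eps^3\ge c_*^4\eps^{1+4\delta}$. Hence
\begin{equation}\label{gam}
\gamma_*\ge\frac{1/2-\delta}{1+4\delta}-o(1)\qquad\text{as }\eps\to0 .
\end{equation}

Now let $\gamma<1/2$. Take $W=L1_F$ from Proposition \ref{amp}, with $\delta$ and $\eps$ so small that $\gamma_*\ge\gamma$, and take $a=\tau^6$. On $D_k\setminus D_{k+1}$ we have
\[
a\rho_k^{-2}\le V\le(a+L\tau^{-6})\rho_k^{-2},\qquad q\rho_k/2\le|x|\le2\rho_k .
\]
So $V$ is comparable to $|x|^{-2}$ in $B\subset D_0$. By Hardy's inequality, every divergence free $\varphi\in C_0^\infty(B)$ belongs to $\HH_V$. Thus \eqref{EL} says that $u$ is a weak solution of \eqref{SB}. By \eqref{rate}, a constant multiple of $u$ satisfies \eqref{blow}. This proves Theorem \ref{T1}.

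\rightline{$\Box$}

\section{Dirichlet Case}

In this section we prove Theorem \ref{T2}.

\medskip
\noindent\textbf{Case (I).} Run the iteration of section \ref{crit} with $W=\infty\cdot1_F$ and $a=0$. Let $K$ be the union of the origin and the copies $F_k=\{W_k=\infty\}$ of $F$, and put $\Omega=B_5\setminus K$. Each $F_k$ has connected complement, and all later copies lie in a ball disjoint from $F_k$. So $\Omega$ is connected, and $\partial\Omega\setminus\{0\}$ is smooth.

To check \eqref{thick}, let $x\in\partial F_k$. For $r\le4r_k$, use the smoothness of $F$. For larger $r$, the ball $B(x,r)$ contains a copy $F_j$, $j\le k$, with $r_j$ comparable to $r$. The second argument applies also at the origin.

By Lemma \ref{cut}(c), choose a divergence free $\tilde u$ that equals $u$ in $B_3$ and is supported in $B_4$. It vanishes on $K$. Since $\partial\Omega$ is smooth away from one point, and points have zero capacity, $\tilde u\in H_0^1(\Omega)$. Let $\chi$ be the cut-off function used and $p$ the pressure of $u$. By \eqref{EL}, $\tilde u$ is the weak solution of \eqref{SD} with
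\[
f=\Delta(u-\tilde u)-\nabla\big((1-\chi)p\big)\in C_0^\infty(\Omega).
\]
After multiplication by a constant, \eqref{rate} and \eqref{gam} give \eqref{blow}.

\medskip
\noindent\textbf{Case (II).} Fix $F$, $x_*$, $\eps$ from Proposition \ref{amp} with $|u[F,e_1](x_*)|>5$. Drop the condition $\dv w=0$ from the definition of $\HH$, and add $\alpha\int(\dv w)^2$ to the energy. Let $u^\alpha$ be the resulting minimizer for the obstacle $F$ and the value $e_1$ at infinity.

As $\alpha\to\infty$, these energies increase to the Stokes energy, so the proof of Lemma \ref{comp}(b) gives $\|u^\alpha-u[F,e_1]\|\to0$. Hence for $\alpha\ge\alpha_0$ there is a point $x_*'\in B_1\cap B(x_*,\eps/2)$ with $|u^\alpha(x_*')|\ge4$.

Fix such an $\alpha$. Lemmas \ref{ins} and \ref{nest} use only invariance under scaling and rotation, Lemma \ref{comp}, the interior and exterior estimates of Lemma \ref{loc}, and cut-offs. All of these hold for the Lam\'e operator, with no pressure, with ordinary cut-offs, and with constants depending on $\alpha$. So the iteration applies with $x_*'$ and $\eps/2$, if $c_*$ is small depending on $\alpha$. It gives \eqref{rate} with some $\gamma_*>0$. We conclude as in Case (I), with $\tilde u=\chi u$.

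\medskip
\noindent\textbf{Case (III).} The constants in Lemma \ref{nest} are absolute, so we may use a different obstacle at each stage. At stage $k$ take one from Proposition \ref{amp}, with $\delta_k\to0$ and $\eps_k\to0$. As in Case (I) we get a domain $\Omega$, a force $f$, and a solution $\tilde u$ of \eqref{SD}. By \eqref{gam}, applied stage by stage,
\begin{equation}\label{half}
\liminf_{k\to\infty}\frac{\log|\ell_k(\tilde u)|}{\log(1/\rho_k)}\ge\frac12 .
\end{equation}
For complex $\sigma$ with $|\sigma|\le\sigma_0$ and $\sigma_0$ small, the contraction principle gives a solution $u_\sigma\in H_0^1(\Omega)$ of \eqref{NS}. It is holomorphic in $\sigma$, and its derivative at $\sigma=0$ is $\tilde u$. For small real $\sigma$ it is the unique weak solution. By Sobolev's inequality, $|\ell_k(u_\sigma)|\le C\rho_k^{-1/2}$ on the disk. Here and below $C$ is independent of $k$.

Suppose that $u_\sigma\in L^\infty$ for a set of $\sigma\in[-\sigma_0/4,\sigma_0/4]$ that is not null. Then there is a compact set $E$ of positive length in this interval on which $\sup_k|\ell_k(u_\sigma)|$ is bounded. The harmonic measure of $E$ in the disk slit along $E$ is at least some $\omega>0$ on the circle $|\sigma|=\sigma_0/2$. By the two constants theorem, $|\ell_k(u_\sigma)|\le C\rho_k^{-(1-\omega)/2}$ on that circle. Cauchy's formula gives the same bound for $\ell_k(\tilde u)$, which contradicts \eqref{half}.

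\rightline{$\Box$}

\section{Appendix}

\subsection{Existence and Comparison}

Suppose $V$ is supported in a closed ball of radius $r$. By Lemma \ref{cut}(a), $U+\HH$ contains a field that vanishes on this ball and has energy at most $Cr|U|^2$. So $u[V,U]$ exists by the direct method, is unique, and satisfies $E_V(u[V,U])\le Cr|U|^2$.

\begin{lemma}\label{comp}
(a) Let $u=u[V,U]$, $u'=u[V+W,U]$ and $w\in\HH_V$. Then
\[
\|u'-u\|^2\le E_V(w)+\int W|u-w|^2 .
\]
(b) If $V_k$ increases to a potential $V$, then $\|u[V_k,U]-u[V,U]\|\to0$.
\end{lemma}

\pf By \eqref{EL}, $E_V(u+\varphi)=E_V(u)+E_V(\varphi)$ for $\varphi\in\HH_V$. Hence
\[
\|u'-u\|^2\le E_{V+W}(u')-E_V(u)\le E_{V+W}(u-w)-E_V(u),
\]
which is (a). In (b) the minimal energies increase and are bounded, so the first of these inequalities shows that the minimizers form a Cauchy sequence. By Fatou's lemma, the limit minimizes $E_V$.

\rightline{$\Box$}

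\subsection{Local Estimates for Stokes Flows}

The following estimates are classical; see \cite[Chapters III--V]{Ga}. We use (b) after rescaling, and only for domains of fixed shape.

\begin{lemma}\label{loc}
(a) If $u$ is a Stokes flow in $B_r$ with mean $\bar u$, then
\[
r^{1/2}|u-\bar u|+r^{3/2}|\nabla u|\le C\|\nabla u\|_{L^2(B_r)}\qquad\text{in }B_{r/2}.
\]
(b) Let $(u,p)$ be a Stokes flow in a bounded connected Lipschitz domain $O$, with $u=0$ on a smooth, nonempty, relatively open part $S$ of $\partial O$. Let $O'\subset O\cup S$ be compact. Then for some constant $p_0$,
\[
|u|+|\nabla u|+|p-p_0|\le C(O,S,O')\|\nabla u\|_{L^2(O)}\qquad\text{on }O'.
\]
(c) If $w\in\HH$ is a Stokes flow in $\{|x|>r\}$, then with a suitably normalized pressure,
\[
|\nabla^kw|+|x||\nabla^kp|\le C_k\,r^{1/2}\|w\|\,|x|^{-1-k}\qquad\text{for }|x|\ge2r .
\]
\end{lemma}

\subsection{Divergence Free Cut-Offs and a Hardy Inequality}

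\begin{lemma}\label{cut}
(a) Let $v$ be divergence free in $B_{2r}$, with $|v|+r|\nabla v|\le H$. There is a divergence free $w$, supported in $B_{2r}$ and equal to $v$ on $B_r$, with $|w|+r|\nabla w|\le CH$.

(b) Consider two disjoint balls whose centers are joined by a segment $I$ of length $l$, and whose radii are at least $2\theta^{1/2}l$, where $\theta$ is small. Let $v$ be divergence free and Lipschitz in the $\theta^{1/2}l$-neighborhood of $I$, with $|v|+l|\nabla v|\le H$, and let $v=0$ in both balls. Then there is a divergence free $w$, supported in that neighborhood, such that $w=0$ in both balls, $w=v$ in the $\theta l$-neighborhood of $I$, and $\|w\|^2\le ClH^2/|\log\theta|$.

(c) Let $v$ be divergence free in a ball and smooth in a concentric shell. Let $\chi$ be a cut-off function that passes from $1$ to $0$ inside the shell. There is a divergence free $w$ such that $w-\chi v$ is smooth and compactly supported in the shell, with scale invariant bounds on its derivatives in terms of those of $v$.
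\end{lemma}

\pf In (a) and (b) we take $w=\nabla\times(\chi\mathcal A)=\chi v+\nabla\chi\times\mathcal A$, where $\nabla\times\mathcal A=v$. For (a), use $\mathcal A(x)=\int_0^1s\,v(sx)\,ds\times x$ and a standard $\chi$.

For (b), let $l=1$ and let $I$ lie on the $x_3$-axis. Write $x=(x',x_3)$ and $v=v'+v_3e_3$, and put
\[
\mathcal A(x)=\int_0^1(v'+s\,v_3e_3)(sx',x_3)\,ds\times(x',0).
\]
This is Poincar\'e's formula for the retraction onto the axis, so $\nabla\times\mathcal A=v$. We have $|\mathcal A|\le CH|x'|$ and $|\nabla\mathcal A|\le CH$. Also $\mathcal A=0$ in both balls, since their cross sections are disks centered on the axis. Take $\chi=\chi(|x'|)$ equal to $1$ for $|x'|\le\theta$ and to $0$ for $|x'|\ge\theta^{1/2}$, with $|\nabla^k\chi|\le C|x'|^{-k}/|\log\theta|$ for $k=1,2$. The field $w$ vanishes near both ends of the cylinder, and we extend it by zero. Then $\|w\|^2\le CH^2(\theta+1/|\log\theta|)$.

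For (c), note that $\nabla\chi\cdot v$ has mean zero, and apply Bogovskii's operator in the shell \cite[Section III.3]{Ga}.

\rightline{$\Box$}

\begin{lemma}\label{hardy}
Let $B(y_i,\rho)$ be disjoint balls with $\sum_{k\ne i}\rho/|y_i-y_k|\le\Theta'$ for every $i$. Then \eqref{tr} holds with $\Theta=C(1+\Theta')$.
\end{lemma}

\pf Let $\Psi>0$ be the Newtonian potential of $\rho^{-2}\sum_i1_{B(y_i,\rho)}$. Then $\Psi\le C(1+\Theta')$ on the balls. The claim follows from the inequality $\int(-\Delta\Psi/\Psi)|\varphi|^2\le\int|\nabla\varphi|^2$.

\rightline{$\Box$}

\end{document}
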